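\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\cl#1{\overline{#1}}
\def\Int{\operatorname{Int}}
\def\NRP{\operatorname{NRP}}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\LL{\mathfrak L}
\def\FF{\mathbb F}
\def\Z{\mathbb Z}
\def\es{\varnothing}
\def\om{\omega}
\def\ga{\gamma}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\begin{document}

\begin{frontmatter}
\title{Continuity in nilpotent right topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact Hausdorff admissible right topological groups that are nilpotent as abstract groups. Such a group is shown to have a central series of closed subgroups whose length is its nilpotency class. As a consequence, the enveloping semigroup of a minimal flow of an arbitrary group is a nilpotent group of class at most $d$ if and only if the flow has order $d$. For a minimal homeomorphism of a compact metric space, this means that the system is an inverse limit of $d$-step nilsystems. This settles a problem that goes back to Glasner and Donoso. The tools are invariant semi-neighborhoods of the diagonal and a Baire property of the topology generated by word maps.
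\end{abstract}
\end{frontmatter}

\section{Introduction}

The 1957 joint continuity theorem of Ellis \cite{Ellis} implies that a minimal flow is equicontinuous whenever its enveloping semigroup is an abelian group. In 1993, Glasner \cite{Gl93} began to investigate what happens when commutativity is replaced by nilpotency. This led to the following problem (see \cite{Gl07,Don}).

\begin{problem}\label{pr:main}
Suppose that the enveloping semigroup $E(X)$ of a minimal flow $(T,X)$ is a nilpotent group of class at most $d$. Does the flow have order $d$? In particular, if $T=\Z$ and $X$ is metrizable, is it an inverse limit of $d$-step nilsystems?
\end{problem}

A minimal flow has \emph{order $d$} if its regionally proximal relation of order $d$ is trivial \cite{HKM,GGY}; the definition is recalled in Section~\ref{s:main}.

An enveloping semigroup that is a group is a compact Hausdorff admissible right topological (CHART) group. For a CHART group $G$ we compare three conditions:
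\begin{itemize}
\item[$(N_a)$] the abstract group $G$ is nilpotent of class at most $d$;
\item[$(N_t)$] $G$ is \emph{$d$-step top-nilpotent}: the lower central series reaches $\{e\}$ in $d$ steps even if, at every step, one takes the smallest closed subgroup containing the commutators;
\item[$(N_c)$] in the closed group of $(d+1)$-dimensional cubes of $G$, the last vertex of a cube is determined by the other vertices.
\end{itemize}
The implications $(N_c)\Rightarrow(N_t)\Rightarrow(N_a)$ are easy. In a Hausdorff topological group their converses are easy too, because identities pass to closures. In a CHART group they do not pass to closures: a non-abelian CHART group can have a dense center (Example~\ref{ex:skew}).

Let $T=\Z$ and let $X$ be metrizable. Donoso \cite{Don} showed that $E(X)$ satisfies $(N_t)$ if $X$ has order $d$. Problem~\ref{pr:main} was known to have a positive answer under each of the following additional assumptions.
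\begin{itemize}
\item[$(A_1)$] $d=2$ and $X$ is an extension of its maximal equicontinuous factor by a torus (Glasner \cite{Gl93}).
\item[$(A_2)$] $d=2$, and either $X$ is an isometric extension of an equicontinuous system or $E(X)$ satisfies $(N_t)$ (Donoso \cite{Don}).
\item[$(A_3)$] $d$ is arbitrary and $E(X)$ satisfies $(N_t)$ (Qiu and Zhao \cite{QZ}).
\end{itemize}
Whether $(N_a)$ alone suffices was left open in \cite{Don}, already for $d=2$, and we know of no later solution.

Theorem~\ref{t:groups} shows that $(N_a)$, $(N_t)$ and $(N_c)$ are equivalent for all CHART groups. Theorem~\ref{t:flows} and Corollary~\ref{c:nil} solve Problem~\ref{pr:main}. They remove the additional assumptions in $(A_1)$--$(A_3)$, and Theorem~\ref{t:flows} holds for every acting group and without metrizability.

The use of semi-neighborhoods of the diagonal comes from the paper \cite{Rez} of Reznichenko. There a subset of a group is encoded by a right-invariant semi-neighborhood of the diagonal. A Baire-type property or the Banach--Mazur game gives some continuity near one point, and invariance, together with the density of the continuous left shifts, spreads it over the group. In this way it is proved in \cite{Rez}, for example, that a CHART group of countable $\pi$-character is a topological group. Our groups need not be topological. In Section~\ref{s:semi} a similar argument is applied to left-invariant semi-neighborhoods of the diagonal, and in Section~\ref{s:word} we prove a Baire property for all word maps at once. The first result shows that certain groups of cubes are closed. The second gives a uniform boundedness principle for commutators, from which their continuity is derived in Section~\ref{s:cont}.

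\section{Definitions and notation}

The identity of a group is denoted by $e$. We put $[x,y]=x^{-1}y^{-1}xy$ and $[x_1,\dots,x_k]=[[x_1,\dots,x_{k-1}],x_k]$. The lower central series of the abstract group $G$ is $\ga_1=G$, $\ga_{k+1}=[\ga_k,G]$. A \emph{character} is a homomorphism into the unit circle; it is not assumed to be continuous.

A group $G$ with a topology is \emph{right topological} if all the maps $x\mapsto xg$ are continuous. Let $\Lambda(G)$ be the set of those $g$ for which $\lambda_g\colon x\mapsto gx$ is continuous. A \emph{CHART group} is a compact Hausdorff right topological group in which $\Lambda(G)$ is dense. In such a group $\Lambda(G)$ is a subgroup.

In Sections 2--6, $G$ is a CHART group and $T\subset\Lambda(G)$ is a dense subgroup. We call $G$ \emph{countably admissible} if $T$ can be chosen countable. The set of continuous real functions on $G$ is denoted by $C(G)$.

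We use two classical facts.
\begin{itemize}
\item[$(F_1)$] Every nonempty compact Hausdorff right topological semigroup contains an idempotent \cite{HS}. Hence a nonempty closed subsemigroup of $G$ is a subgroup, and the closure of a subgroup of $\Lambda(G)$ is a CHART group.
\item[$(F_2)$] A compact Hausdorff group with separately continuous multiplication is a topological group \cite{Ellis}. In particular, this applies to closed abelian subgroups of $G$.
\end{itemize}

Several inductive constructions below use a standard passage to a countable subgroup. Increasing sequences of finite sets $T_n\subset T$ and $\cF_n\subset C(G)$ are called \emph{coherent} if $f\circ\lambda_t$ and $f\circ\lambda_t^{-1}$ belong to $\cF_{n+1}$ for all $f\in\cF_n$ and $t\in T_n$. Coherence can always be arranged by enlarging $\cF_{n+1}$. Given coherent sequences, we denote by $S$ the subgroup generated by $\bigcup_nT_n$, and we write $x\sim y$ if $f(x)=f(y)$ for all $f\in\bigcup_n\cF_n$.

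\begin{assertion}\label{a:sim}
If $x\sim y$ and $g\in\cl S$, then $gx\sim gy$ and $g^{-1}x\sim g^{-1}y$.
\end{assertion}
\begin{proof}
The set of $g$ with $gx\sim gy$ is closed and contains $S$. By $(F_1)$, $\cl S$ is a group.
\end{proof}

\section{Left-invariant semi-neighborhoods of the diagonal}\label{s:semi}

Following \cite{Rez}, we call $P\subset G\times G$ \emph{semiopen} if all its sections $P(x)=\{y:(x,y)\in P\}$ are open. A semiopen set containing the diagonal is a \emph{semi-neighborhood of the diagonal}. For $U\subset G$ put
\[
\LL(U)=\{(x,y):x^{-1}y\in U\}.
\]
These are exactly the left-invariant subsets of $G\times G$. The section of $\LL(U)$ at $x$ is $xU$.

\begin{theorem}\label{t:semi}
Every left-invariant semiopen subset of $G\times G$ is open.
\end{theorem}
\begin{proof}
Let $\LL(U)$ be semiopen and let $(a,b)\in\LL(U)$. The homeomorphism $(x,y)\mapsto(x,yb^{-1}a)$ takes $\LL(U)$ to the semiopen set $\LL(Ub^{-1}a)$ and takes $(a,b)$ to $(a,a)$. So we may assume that $a=b$ and $\LL(U)$ is a semi-neighborhood of the diagonal.

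Put $C=G\setminus U$. All the sets $xC$ are closed and $e\notin C$. Suppose that $(a,a)\in\cl{\LL(C)}$. The set $\cl{\LL(C)}$ is invariant under left shifts by $T$, so it contains the whole diagonal. Thus for every nonempty open $V$ there is $c\in C$ with $V\cap Vc^{-1}\ne\es$.

Take $f_1\in C(G)$ equal to $1$ at $e$ and to $0$ on $C$. By induction choose nonempty open sets $V_n$, points $c_n\in C$ and $t_n\in V_n\cap T$, and coherent sequences with $f_1\in\cF_1$ and $t_n\in T_n$, so that
\begin{itemize}
\item $\cl{V_{n+1}}\subset V_n\cap V_nc_n^{-1}$;
\item every $f\in\cF_n$ has oscillation less than $1/n$ on $V_{n+1}$.
\end{itemize}
Any two points of $Z=\bigcap_nV_n=\bigcap_n\cl{V_n}$ are equivalent under $\sim$.

Let $x$ be a cluster point of $(t_n)$. Then $x\in Z\cap\cl S$ and $xc_n\in V_n$ for all $n$. A cluster point $y$ of $(xc_n)$ lies in $Z$, and it lies in $xC$ because this set is closed. By Statement~\ref{a:sim}, $x\sim y$ implies $e\sim x^{-1}y\in C$. This contradicts the choice of $f_1$.
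\end{proof}

The sets $U$ for which $\LL(U)$ is open form Namioka's \emph{$\sigma$-topology} \cite{Nam}. It is weaker than the given topology, and both left and right shifts are $\sigma$-homeomorphisms. The words ``closed'' and ``continuous'' without a prefix always refer to the given topology.

\begin{cor}\label{c:normal}
Let $M$ be a closed normal subgroup of $G$. Then $M$ is $\sigma$-closed, $G/M$ is a CHART group, and $KM$ is closed for every closed $K\subset G$.
\end{cor}
\begin{proof}
The sets $xM=Mx$ are closed. By Theorem~\ref{t:semi}, the equivalence relation $\LL(M)$ is closed. Hence $G/M$ is Hausdorff and the saturation of a compact set is compact. Right shifts, and left shifts by elements of $T$, descend to continuous maps of $G/M$.
\end{proof}

The next result is Namioka's form of the Furstenberg structure theorem.

\begin{proposition}[\cite{Nam}; see also \cite{MN}]\label{p:FN}
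Let $G$ be countably admissible and let $L\neq\{e\}$ be a $\sigma$-closed normal subgroup. Let $N$ be the intersection of all closed neighborhoods of $e$ in the space $(L,\sigma)$. Then $N$ is a $\sigma$-closed normal subgroup of $G$, $N\ne L$, and the quotient of $(L,\sigma)$ by $N$ is Hausdorff.
\end{proposition}

\begin{proposition}\label{p:central}
Let $G$ be countably admissible and nilpotent, and let $L\ne\{e\}$ be a closed normal subgroup. Then $[L,G]\subset M\subsetneq L$ for some closed normal subgroup $M$ of $G$.
\end{proposition}
\begin{proof}
By Corollary~\ref{c:normal}, Proposition~\ref{p:FN} applies to $L$. The two quotient topologies on $L/N$ coincide, since the stronger one is compact and the weaker one is Hausdorff. Therefore $L/N$ is a topological group by $(F_2)$, and conjugation by each $g\in G$ is continuous on it. It follows that the $G$-invariant subgroups
\[
Z_0=\{e\},\qquad Z_{k+1}=\{x\in L/N:[x,g]\in Z_k\text{ for all }g\in G\}
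\]
are closed. Since $G$ is nilpotent, they reach $L/N$. Let $M$ be the preimage in $L$ of the last $Z_k$ different from $L/N$.
\end{proof}

\section{A Baire property defined by words}\label{s:word}

Let $\FF$ be the free group with generators $\xi_0,\xi_1,\dots$. Each $w\in\FF$ defines a word map $w\colon G^\om\to G$.

\begin{definition}
The \emph{word topology} is the weakest topology on $G^\om$ in which all word maps are continuous.
\end{definition}

If $G$ is a topological group, this is the product topology. In general it is stronger, and so it is not compact.

\begin{theorem}\label{t:baire}
The set $G^\om$ with the word topology is a Baire space.
\end{theorem}
\begin{proof}
Call a set a \emph{cell} if it is defined by finitely many inequalities $f(w(\bar x))\ge0$, where $f\in C(G)$ and $w\in\FF$. Every nonempty open set contains a cell with nonempty interior. Enumerate $\FF$ as $w_1,w_2,\dots$.

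Let $O$ be a nonempty open set and let $D_1,D_2,\dots$ be dense open sets. We construct cells $O\supset Z_1\supset Z_2\supset\cdots$ with nonempty interiors and $Z_n\subset D_n$. Along with them we construct coherent sequences such that $\cF_n$ contains the functions defining $Z_n$.

Given $Z_n$ and $\cF_n$, pick $\bar z\in\Int Z_n$. Right shifts are continuous and $T$ is dense. So for each $k\le n$ there is $t_{k,n}\in T$ such that the inequalities
\begin{equation}\label{e:approx}
\bigl|f\bigl(t_{k,n}\,w(\bar x)\bigr)-f\bigl((\xi_kw)(\bar x)\bigr)\bigr|<1/n
\qquad(f\in\cF_n,\ w\in\{w_1,\dots,w_n\})
\end{equation}
hold at $\bar x=\bar z$. They define an open set, because $t_{k,n}\in\Lambda(G)$. Put the elements $t_{k,n}$ into $T_n$, and choose $Z_{n+1}\subset Z_n\cap D_{n+1}$ so that \eqref{e:approx} holds on $Z_{n+1}$ for all $k\le n$.

Choose points $\bar z_m\in Z_m$ and a nonprincipal ultrafilter $\cU$ on $\om$. Put
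\[
y_w=\lim_{m\to\cU}w(\bar z_m),\qquad x_k=\lim_{n\to\cU}t_{k,n}\in\cl S,\qquad \bar x=(x_k)_{k\in\om}.
\]
Substitute $\bar z_m$ into \eqref{e:approx} and pass to the limit, first in $m$ and then in $n$. We obtain $x_ky_w\sim y_{\xi_kw}$ for all $k$ and $w$. By Statement~\ref{a:sim}, also $x_k^{-1}y_w\sim y_{\xi_k^{-1}w}$. For the empty word, $y_w=e$. Induction on the length of $w$, again with Statement~\ref{a:sim}, now gives $w(\bar x)\sim y_w$ for every $w$. Thus
\[
f(w(\bar x))=\lim_{m\to\cU}f(w(\bar z_m))\qquad\text{for all }f\in\textstyle\bigcup_n\cF_n,\ w\in\FF.
\]
Hence $\bar x$ lies in every $Z_n$, and $O\cap\bigcap_nD_n\ne\es$.
\end{proof}

\section{Properties of groups defined by cubes}\label{s:cubes}

\subsection{Cube groups}

The algebra in this subsection is that of the cube groups of Host and Kra (see \cite{HK}).

Put $[n]=\{1,\dots,n\}$. The subsets of $[n]$ are called \emph{vertices}, and $[n]$ itself is the \emph{top} vertex. The maps from the set of vertices to $G$ form the CHART group $G^{2^n}$. For $g\in G$ and $v\subset[n]$, let $g^{(v)}$ be the map equal to $g$ at the vertices containing $v$ and to $e$ at the others. Note that
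\begin{equation}\label{e:comm}
[g^{(u)},h^{(v)}]=[g,h]^{(u\cup v)}.
\end{equation}

\begin{definition}
The \emph{cube group} $Q^n=Q^n(G)$ is the closure of the subgroup of $G^{2^n}$ generated by the elements $t^{(v)}$ with $t\in T$ and $|v|\le1$. We put
\[
G_n=\{g\in G:g^{([n])}\in Q^n\}.
\]
The group $G$ has \emph{finite order} if $G_n=\{e\}$ for some $n$.
\end{definition}

By $(F_1)$, $Q^n$ is a CHART group. It contains $g^{(v)}$ for all $g\in G$ and $|v|\le 1$, so it does not depend on $T$. Condition $(N_c)$ says that $G_{d+1}=\{e\}$.

Enumerate the vertices as $v_1,\dots,v_N$, $N=2^n$, in order of nondecreasing cardinality.

\begin{assertion}\label{a:cubes}
\begin{itemize}
\item[\rm(1)] If $g\in G_{|v|}$, then $g^{(v)}\in Q^n$. The group $Q^n$ is invariant under the flip $v\mapsto[n]\setminus v$.
\item[\rm(2)] The sets $G=G_0=G_1\supset G_2\supset\cdots$ are closed normal subgroups, and $[G_i,G_j]\subset G_{i+j}$. In particular, $\ga_n\subset G_n$.
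\item[\rm(3)] Every $c\in Q^n$ has the form $g_1^{(v_1)}\cdots g_N^{(v_N)}$ with $g_k\in G_{|v_k|}$.
\item[\rm(4)] If $F$ is a subgroup of $G$ and $c\in Q^n$ takes values in $F$ off the top vertex, then $c([n])\in FG_n$.
\item[\rm(5)] If $M$ is a closed normal subgroup, then $(G/M)_n=G_nM/M$.
\end{itemize}
\end{assertion}
\begin{proof}
Consider the following continuous homomorphisms: restriction to a face of the cube, the flip, and the map taking $c$, defined on the subsets of $v$, to $u\mapsto c(u\cap v)$. Each takes generators to products of generators, and so takes a cube group into a cube group. This gives (1) and the inclusions $G_{n+1}\subset G_n$. The rest of (2) follows from (1) and \eqref{e:comm}.

For (3), put $c_1=c$, $g_k=c_k(v_k)$ and $c_{k+1}=(g_k^{(v_k)})^{-1}c_k$. Inductively, $c_k$ belongs to $Q^n$ and equals $e$ at $v_1,\dots,v_{k-1}$. Restricting $c_k$ to the subsets of $v_k$ shows that $g_k\in G_{|v_k|}$. Under the assumption of (4), this construction gives $g_1,\dots,g_{N-1}\in F$, which proves (4). Finally, $Q^n(G/M)$ is the image of $Q^n(G)$, so (5) follows from (4) with $F=M$.
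\end{proof}

\subsection{Closed subgroups of cube groups}

\begin{proposition}\label{p:vanish}
Let $n\ge2$. If $[G_i,G_{n-i}]=\{e\}$ for all $0<i<n$, then $G_n=\{e\}$.
\end{proposition}
\begin{proof}
The sets $E_k=\{g^{(v_k)}:g\in G_{|v_k|}\}$, $k\le N$, are compact subgroups that generate $Q^n$. Let $R_k$ be the subgroup generated by the $E_l$ with $k\le l<N$; thus $R_N$ is trivial.

We check that $R_k$ is normal in $Q^n$. Let $h^{(v_l)}\in E_l$ with $k\le l<N$, and let $g\in G_{|u|}$. By \eqref{e:comm}, the commutator of $h^{(v_l)}$ and $g^{(u)}$ is $[h,g]^{(v_l\cup u)}$. If $v_l\cup u\ne[n]$, it lies in some $E_m$ with $l\le m<N$. If $v_l\cup u=[n]$, then $|v_l|+|u|\ge n$ and $[h,g]=e$ by assumption. (When $v_l=\es$, we use that $G_n\subset G_{n-1}$ is central.)

It follows that $R_k=E_kR_{k+1}$. Corollary~\ref{c:normal}, applied to $Q^n$, shows by downward induction that all $R_k$ are closed. Since $n\ge2$, the group $R_1$ contains all $t^{(v)}$ with $|v|\le1$. Hence
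\[
Q^n=R_1=E_1E_2\cdots E_{N-1}.
\]
Let $g\in G_n$ and write $g^{([n])}$ as an element of this product. Evaluating successively at $v_1,\dots,v_{N-1}$, we see that all the factors are trivial. So $g=e$.
\end{proof}

\subsection{Limits of products}

Fix an ultrafilter $\cU$ on an index set. For indexed families $\mathbf x=(x_n)$ and $\mathbf y=(y_n)$ in $G$, define $\delta(\mathbf y,\mathbf x)\in G$ by
\[
\lim_\cU(y_nx_n)=\Bigl(\lim_\cU y_n\Bigr)\Bigl(\lim_\cU x_n\Bigr)\,\delta(\mathbf y,\mathbf x).
\]
Families are multiplied termwise.

\begin{proposition}\label{p:delta}
Let $i,j\ge1$, let $\mathbf x$ be a family in $G_i$, and let $\mathbf y,\mathbf z$ be families in $G_j$.
\begin{itemize}
\item[\rm(1)] $\delta(\mathbf y,\mathbf x)\in G_{i+j}$. In particular, if $G_{i+j}=\{e\}$, then the multiplication $G_j\times G_i\to G$ is continuous.
\item[\rm(2)] If $G_{i+j+1}=\{e\}$, then $\delta(\mathbf{yz},\mathbf x)=\delta(\mathbf y,\mathbf x)\,\delta(\mathbf z,\mathbf x)$.
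\end{itemize}
\end{proposition}
\begin{proof}
Let $x\in G_i$ and $y,z\in G_j$ be the limits of the three families.

(1) Partition $[i+j]$ into sets $u$ and $v$ with $|u|=j$ and $|v|=i$. The cubes $\lim_\cU y_n^{(u)}x_n^{(v)}$ and $y^{(u)}x^{(v)}$ belong to $Q^{i+j}$. They can differ only at the top vertex, where their ratio is $\delta(\mathbf y,\mathbf x)$.

(2) Partition $[i+j+1]$ into sets $u$, $v$, $\{a\}$, $\{b\}$ with $|u|=j-1$ and $|v|=i$. Put $u_a=u\cup\{a\}$ and $u_b=u\cup\{b\}$. By (1), $\varepsilon=\delta(\mathbf y,\mathbf z)\in G_{2j}\subset G_{j+1}$. Hence both
\[
c=\lim_\cU y_n^{(u_a)}z_n^{(u_b)}x_n^{(v)}\qquad\text{and}\qquad
c'=y^{(u_a)}z^{(u_b)}\varepsilon^{(u_a\cup u_b)}x^{(v)}
\]
belong to $Q^{i+j+1}$. The cube $(c')^{-1}c$ takes the values
\[
\delta_1=\delta(\mathbf y,\mathbf x),\qquad\delta_2=\delta(\mathbf z,\mathbf x),\qquad\delta_3=\delta(\mathbf{yz},\mathbf x)
\]
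at $u_a\cup v$, at $u_b\cup v$ and at the top vertex, respectively, and equals $e$ elsewhere. Divide it by the cube $\delta_1^{(u_a\cup v)}\delta_2^{(u_b\cup v)}$, which lies in $Q^{i+j+1}$ by (1). We get $\delta_3(\delta_1\delta_2)^{-1}\in G_{i+j+1}=\{e\}$.
\end{proof}

\section{Continuity in groups of finite order}\label{s:cont}

For a sequence $g_1,g_2,\dots$ in a group and a finite set $\alpha$ of positive integers, $g_\alpha$ denotes the product of the $g_k$, $k\in\alpha$, in increasing order of indices; $g_\es=e$. The following proposition is a version of IP-recurrence in nilsystems (compare \cite{BL}).

\begin{proposition}\label{p:rec}
Let $G$ have finite order and let $\bar x,\bar g_1,\bar g_2,\ldots\in G^\om$. Every neighborhood of $\bar x$ in the word topology contains $\bar x\bar g_\alpha$ for some $\alpha\ne\es$.
\end{proposition}
\begin{proof}
The ultrafilters on the semigroup of nonempty finite sets (under union) that contain all the sets $\{\alpha:\min\alpha>k\}$ form a compact right topological semigroup \cite{HS}. Let $p$ be an idempotent in it. Then
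\begin{equation}\label{e:idem}
\lim_{\alpha\to p}\ \lim_{\beta\to p}P(\alpha\cup\beta)=\lim_{\alpha\to p}P(\alpha)
\end{equation}
for every map $P$ into a compact Hausdorff space. Fix $w\in\FF$, and put $P(\alpha)=w(\bar x\bar g_\alpha)$ and $y=\lim_{\alpha\to p}P(\alpha)$. It suffices to prove that $y=w(\bar x)$.

Let $G_n=\{e\}$, and let $\alpha_1,\dots,\alpha_n$ satisfy $\max\alpha_k<\min\alpha_{k+1}$. For $v\subset[n]$ put $\alpha(v)=\bigcup_{k\in v}\alpha_k$. Each coordinate of the map $v\mapsto\bar x\bar g_{\alpha(v)}$ has the form $h_0^{(\es)}h_1^{(\{1\})}\cdots h_n^{(\{n\})}$ and so lies in $Q^n$. Since $Q^n$ is a group, it also contains the map $v\mapsto P(\alpha(v))$.

Pass to the limit along $p$ in $\alpha_n,\dots,\alpha_1$, in this order. By \eqref{e:idem}, the resulting cube equals $w(\bar x)$ at $\es$ and $y$ at all other vertices. Dividing by $y^{(\es)}$ and applying the flip, we obtain $w(\bar x)y^{-1}\in G_n=\{e\}$.
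\end{proof}

\begin{proposition}\label{p:ub}
Let $G$ have finite order, let $j\geq1$, and let $\chi_n$, $n\in\om$, be continuous characters of $G_j$ that are trivial on $G_{j+1}$. If $\chi_n\to1$ pointwise on $\ga_j$, then $\chi_n$ is trivial on $\ga_j$ for all large $n$.
\end{proposition}
\begin{proof}
Put $\varphi_n(g_1,\dots,g_j)=\chi_n([g_1,\dots,g_j])$. Since $\chi_n$ is trivial on $\ga_{j+1}$, the function $\varphi_n$ is a homomorphism in each variable. The commutators $[g_1,\dots,g_j]$ generate $\ga_j$. So, if the assertion fails, we may pass to a subsequence and assume that $\varphi_n\not\equiv1$ for all $n$.

For $\bar w\in\FF^j$, the functions $\bar x\mapsto\varphi_n(\bar w(\bar x))$ are continuous in the word topology and tend to $1$ pointwise. By Theorem~\ref{t:baire}, the open set
\[
O_{\bar w}=\bigcup_m\Int\{\bar x:|\varphi_n(\bar w(\bar x))-1|\le1/4\text{ for all }n\ge m\}
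\]
is dense. For each $n$, the open set
\[
U_n=\{\bar x:\varphi_n(\bar w(\bar x))\ne1\text{ for some }\bar w\in\FF^j\}
\]
is dense as well, because a basic open set restricts only finitely many coordinates. Using Theorem~\ref{t:baire} again, fix a point $\bar x$ lying in all the sets $O_{\bar w}$ and $U_n$. Let $\Gamma$ be the subgroup of $G$ generated by its coordinates. Every $\varphi_n$ is nontrivial on $\Gamma^j$. This contradicts the case $r=j$ of the following lemma.

\begin{lemma}
Let $1\le r\le j$, and let $\theta_n$ be the function on $\Gamma^r$ obtained from $\varphi_n$ by substituting fixed elements of $\Gamma$, independent of $n$, for some $j-r$ of the variables. Then $\theta_n\equiv1$ for all large $n$.
\end{lemma}
\begin{proof}
We use induction on $r$. Fix $b\in\Gamma^r$ and expand $\theta_n(bg)$ by multiplicativity in each variable. Every factor other than $\theta_n(b)$ and $\theta_n(g)$ has at least one and at most $r-1$ arguments taken from $g$. By the induction hypothesis, for all large $n$,
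\begin{equation}\label{e:split}
\theta_n(bg)=\theta_n(b)\,\theta_n(g)\quad\text{for all }g\in\Gamma^r,
\qquad\text{and}\qquad|\theta_n(b)-1|<1/4.
\end{equation}

Write the substituted elements as words in $\bar x$, and choose $r$ distinct generators $\xi_{k_1},\dots,\xi_{k_r}$ that do not occur in these words. Let $\bar w\in\FF^j$ consist of these words in the substituted places and of the chosen generators in the free places. Put $a=(x_{k_1},\dots,x_{k_r})$. Identify $\Gamma^r$ with a subgroup of $G^\om$ supported on the coordinates $k_1,\dots,k_r$. Then
\[
\varphi_n(\bar w(\bar xg))=\theta_n(ag)\qquad\text{for }g\in\Gamma^r.
\]
Since $\bar x\in O_{\bar w}$, there are a neighborhood $O$ of $\bar x$ and a number $n_0$ such that
\begin{equation}\label{e:small}
|\theta_n(ag)-1|\le1/4\qquad\text{whenever }g\in\Gamma^r,\ \bar xg\in O,\ n\ge n_0.
\end{equation}

Suppose that $\theta_n\not\equiv1$ for infinitely many $n$. We choose $n_0<n_1<\cdots$ and $g_1,g_2,\ldots\in\Gamma^r$ by induction. At step $m$, take $n_m$ such that $\theta_{n_m}\not\equiv1$ and \eqref{e:split} holds with $n=n_m$ for all $b=ag_\alpha$, $\alpha\subset[m-1]$. Then take $g_m$ with $|\theta_{n_m}(g_m)-1|\ge1$. This is possible because the range of $\theta_{n_m}$ contains a nontrivial subgroup of the circle.

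By \eqref{e:split}, $|\theta_{n_m}(ag_\alpha)-1|\ge3/4$ whenever $\max\alpha=m$. So, by \eqref{e:small}, $\bar xg_\alpha\notin O$ for every $\alpha\ne\es$. This contradicts Proposition~\ref{p:rec}.
\end{proof}
The proposition is proved.
\end{proof}

\begin{proposition}\label{p:cont}
Let $G$ be countably admissible, let $i,j\ge1$, $s=i+j$ and $G_{s+1}=\{e\}$. Suppose that
\begin{itemize}
\item[\rm(a)] $[G_i,\ga_j]=\{e\}$;
\item[\rm(b)] the only closed subgroup of $G_j$ containing $\ga_jG_{j+1}$ is $G_j$.
\end{itemize}
Then for every $y_0\in G_j$ the map $x\mapsto[x,y_0]$ is a continuous homomorphism from $G_i$ to $G_s$.
\end{proposition}
\begin{proof}
We take $T$ countable. The subgroup $G_s$ is central, so the map is a homomorphism, and $G_s$ is a compact abelian topological group. A homomorphism of right topological groups is continuous if it is continuous at $e$. Thus it suffices to show that $\chi([x,y_0])\to1$ as $x\to e$ in $G_i$, for every continuous character $\chi$ of $G_s$.

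By Proposition~\ref{p:delta}\,(1), the multiplication $G\times G_s\to G$ is continuous. Given $z\in G$, extend the function $za\mapsto\chi(a)$ from $zG_s$ to a continuous function $\phi$ on $G$. The Haar integral
\[
\phi'(x)=\int_{G_s}\phi(xa)\cl{\chi(a)}\,da
\]
is continuous in $x$, and it satisfies $\phi'(z)=1$ and $\phi'(xa)=\chi(a)\phi'(x)$. Finitely many such functions have no common zero. After normalization they give a continuous map $f$ from $G$ to the unit sphere of some $\mathbb C^m$ with
\[
f(xa)=\chi(a)f(x)\qquad(x\in G,\ a\in G_s).
\]

Suppose that $\chi([x,y_0])$ does not tend to $1$. As $T$ is countable, there are $\varepsilon>0$ and a sequence $\mathbf x=(x_n)$ in $G_i$ such that
\begin{equation}\label{e:seq}
|\chi([x_n,y_0])-1|\ge\varepsilon,\qquad f(x_ny_0)\to f(y_0),\qquad f(tx_n)\to f(t)\quad(t\in T).
\end{equation}
Every cluster point $g$ of this sequence lies in $G_i$ and satisfies $f(tg)=f(t)$ for $t\in T$. By density,
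\begin{equation}\label{e:cluster}
f(zg)=f(z)\qquad\text{for all }z\in G.
\end{equation}
Define continuous functions on $G_j$ by
\[
\psi_n(y)=\langle f(yx_n),f(y)\rangle,
\]
where the inner product is linear in the first argument.

\begin{lemma}
For large $n$ there are continuous characters $\chi_n$ of $G_j$, trivial on $G_{j+1}$, such that $\sup_{G_j}|\chi_n-\psi_n|\to0$.
\end{lemma}
\begin{proof}
Let $\mathbf y=(y_n)$ be a sequence in $G_j$ and let $\cU$ be a nonprincipal ultrafilter on $\om$. By Proposition~\ref{p:delta}\,(1) and \eqref{e:cluster},
\[
\lim_\cU\psi_n(y_n)=\chi(\delta(\mathbf y,\mathbf x)).
\]
The right-hand side has modulus $1$. By Proposition~\ref{p:delta}, it is multiplicative in $\mathbf y$, and it equals $1$ if $\mathbf y$ is a sequence in $G_{j+1}$. Since the sequence and the ultrafilter are arbitrary,
\begin{itemize}
\item $|\psi_n|\to1$ uniformly on $G_j$;
\item $\psi_n(yz)-\psi_n(y)\psi_n(z)\to0$ uniformly on $G_j\times G_j$;
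\item $\psi_n\to1$ uniformly on $G_{j+1}$.
\end{itemize}

We now use the averaging argument of Kazhdan \cite{Kaz}. For large $n$ put $\psi'_n=\psi_n/|\psi_n|$ and write
\[
\psi_n'(y)\psi_n'(z)=\psi_n'(yz)\exp\bigl(\sqrt{-1}\,\eta_n(y,z)\bigr),
\]
where the real functions $\eta_n$ tend to $0$ uniformly. The identity
\[
\eta_n(y,z)+\eta_n(yz,u)=\eta_n(z,u)+\eta_n(y,zu)
\]
holds modulo $2\pi$, and hence exactly for large $n$. The discrete group $G_j$ is nilpotent, so it has a left-invariant mean. Let $\beta_n(y)$ be the mean of $\eta_n(y,\cdot)$. Averaging the identity over $u$ gives $\eta_n(y,z)=\beta_n(y)+\beta_n(z)-\beta_n(yz)$. Therefore $\chi_n=\psi_n'\exp(-\sqrt{-1}\,\beta_n)$ is a character, and $\sup|\chi_n-\psi_n|\to0$.

For large $n$ we have $|\chi_n-1|<1$ on $G_{j+1}$, so $\chi_n$ is trivial there. The same inequality holds on a neighborhood of $e$ in $G_j$, since $\psi_n$ is continuous and $\psi_n(e)\to1$. The quotient $G_j/G_{j+1}$ is a topological group by Corollary~\ref{c:normal} and $(F_2)$, and the quotient map is open. A character of a topological group that satisfies this inequality near the identity is continuous. Hence $\chi_n$ is continuous.
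\end{proof}

Let $y\in\ga_j$. By (a), $\psi_n(y)=\langle f(x_ny),f(y)\rangle$. Every cluster value of this sequence has the form $\langle f(gy),f(y)\rangle$, where $g\in G_i$ is a cluster point of $(x_n)$. By (a) and \eqref{e:cluster}, $f(gy)=f(yg)=f(y)$. Thus $\chi_n\to1$ pointwise on $\ga_j$.

Proposition~\ref{p:ub} and (b) now show that $\chi_n$ is trivial on $G_j$ for all large $n$. In particular, $\psi_n(y_0)\to1$. But $x_ny_0=y_0x_n[x_n,y_0]$, and therefore
\[
\chi([x_n,y_0])\,\psi_n(y_0)=\langle f(x_ny_0),f(y_0)\rangle\to1.
\]
This contradicts \eqref{e:seq}.
\end{proof}

\begin{theorem}\label{t:step}
Let $G$ be countably admissible and let $s\ge1$. If $\ga_s=G_{s+1}=\{e\}$, then $G_s=\{e\}$.
\end{theorem}
\begin{proof}
We use induction on $s$; the case $s=1$ is trivial. Let $s\ge2$ and $1\le j<s$. A closed subgroup $M$ with $\ga_jG_{j+1}\subset M\subset G_j$ is normal in $G$, because $[G_j,G]\subset G_{j+1}$. Apply the induction hypothesis to $G/M$ and use Statement~\ref{a:cubes}\,(5). We get $M=G_j$. So condition (b) of Proposition~\ref{p:cont} holds for all $1\le j<s$.

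We first show that $G_{s-1}$ is central. For $t\in T$, the set of $y\in G_{s-1}$ with $ty=yt$ is a closed subgroup. It contains the central subgroup $\ga_{s-1}G_s$, so it equals $G_{s-1}$. Now let $y\in G_{s-1}$. By Proposition~\ref{p:cont} with $i=1$, the map $x\mapsto[x,y]$ is continuous on $G$. It is trivial on $T$, and hence on $G$.

Thus $G_1\supset\dots\supset G_{s-1}\supset\{e\}$ is a central series. Commutation with $\ga_i$ moves each term of a central series at least $i$ steps down; this is a standard consequence of the three subgroups lemma. Hence
\begin{equation}\label{e:hall}
[\ga_i,G_{s-i}]=\{e\}\qquad(0<i<s).
\end{equation}

Let $i+j=s$, $i,j\ge1$ and $y\in G_j$. Condition (a) of Proposition~\ref{p:cont} holds by \eqref{e:hall}, so the homomorphism $x\mapsto[x,y]$ is continuous on $G_i$. Its kernel is closed. The kernel contains $\ga_i$ by \eqref{e:hall}, and it contains $G_{i+1}$ because $G_{s+1}=\{e\}$. By (b), it is all of $G_i$. We have proved that $[G_i,G_{s-i}]=\{e\}$ for $0<i<s$. It remains to apply Proposition~\ref{p:vanish}.
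\end{proof}

\section{Main results}\label{s:main}

\begin{theorem}\label{t:groups}
For a CHART group $G$ and $d\ge1$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $G$ is nilpotent of class at most $d$ as an abstract group;
\item[\rm(2)] $G$ is $d$-step top-nilpotent;
\item[\rm(3)] $G$ has a central series of length $d$ consisting of closed subgroups;
\item[\rm(4)] $G_{d+1}=\{e\}$.
\end{itemize}
If they hold, then the multiplication $G_j\times G_i\to G$ is jointly continuous whenever $i,j\geq 1$ and $i+j>d$.
\end{theorem}
\begin{proof}
The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are immediate from Statement~\ref{a:cubes}\,(2) and the definitions. The last assertion follows from (4) and Proposition~\ref{p:delta}\,(1). Let us prove $(1)\Rightarrow(4)$.

Suppose first that $G$ is countably admissible and $G_{d+1}\ne\{e\}$. Apply Proposition~\ref{p:central} to $L=G_{d+1}$ and pass to the quotient by $M$. By Statement~\ref{a:cubes}\,(5), we may then assume that $G_{d+1}$ is nontrivial and central. If $i+j=2d+2$, then one of $G_i$ and $G_j$ is contained in $G_{d+1}$. So $G_{2d+2}=\{e\}$ by Proposition~\ref{p:vanish}. Let $s$ be the largest number with $G_s\ne\{e\}$. Then $s\ge d+1$, and hence $\ga_s=\{e\}$. This contradicts Theorem~\ref{t:step}.

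Now let $G$ be arbitrary, and suppose that $e\ne g\in G_{d+1}$. Put $c=g^{([d+1])}$ and take $f_1\in C(G)$ with $f_1(g)\ne f_1(e)$. By induction choose coherent sequences with $f_1\in\cF_1$, and cubes $c_n$, such that
\begin{itemize}
\item $c_n$ lies in the group generated by the $t^{(v)}$ with $t\in T_n$ and $|v|\le1$;
\item $|f(c_n(v))-f(c(v))|<1/n$ for all $f\in\cF_n$ and all vertices $v$.
\end{itemize}
The group $H=\cl S$ is countably admissible and nilpotent of class at most $d$. By the first part of the proof, $H_{d+1}=\{e\}$.

A cluster point $c'$ of $(c_n)$ belongs to $Q^{d+1}(H)$, and $c'(v)\sim c(v)$ for all $v$. By Statement~\ref{a:sim}, $F=\{x\in H:x\sim e\}$ is a subgroup. The cube $c'$ takes values in $F$ off the top vertex, so Statement~\ref{a:cubes}\,(4) gives $c'([d+1])\in F$. Thus $g\sim e$, contrary to the choice of $f_1$.
\end{proof}

\begin{cor}\label{c:closure}
In every CHART group, $G_n$ is the smallest closed normal subgroup containing $\ga_n$.
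\end{cor}
\begin{proof}
For $n=1$ this is clear. For $n\ge2$, let $M\supset\ga_n$ be a closed normal subgroup. Apply Theorem~\ref{t:groups} to $G/M$ and use Statement~\ref{a:cubes}\,(5).
\end{proof}

A \emph{flow} $(T,X)$ is an action of a group $T$ by homeomorphisms on a compact Hausdorff space $X$. It is \emph{minimal} if all orbits are dense. The \emph{enveloping semigroup} $E(X)$ is the closure of the image of $T$ in $X^X$. If $E(X)$ is a group, then it is a CHART group.

Let $C^n(X)\subset X^{2^n}$ be the smallest closed set that contains the constant maps and is invariant under all $t^{(v)}$ with $t\in T$ and $|v|\le1$. The \emph{regionally proximal relation of order $d$} of a minimal flow \cite{GGY} is
\[
\NRP^{[d]}(X)=\{(x,y):(x,\dots,x,y)\in C^{d+1}(X)\},
\]
where $y$ stands at the top vertex. The flow has \emph{order $d$} if this relation is the diagonal.

\begin{theorem}\label{t:flows}
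Let $(T,X)$ be a minimal flow of an arbitrary group and let $d\ge1$. Then $(T,X)$ has order $d$ if and only if $E(X)$ is a nilpotent group of class at most $d$.
\end{theorem}
\begin{proof}
We first check that $E(X)$ is a group if the flow has order $d$. Let $u\in E(X)$ be an idempotent and let $x\in X$. The set $C^{d+1}(X)$ is invariant under the maps $u^{(\{k\})}$ and under the flip. Apply all these maps, and then the flip, to the constant map $x$. We obtain $(ux,x)\in\NRP^{[d]}(X)$, so $ux=x$. Thus the identity is the only idempotent of $E(X)$. By $(F_1)$, each $E(X)p$ contains it, and $E(X)$ is a group.

So in both directions we may assume that $G=E(X)$ is a CHART group. It acts faithfully and transitively on $X$. For any $x\in X$, the set $Q^n(G)\cdot(x,\dots,x)$ is contained in $C^n(X)$. It is compact and invariant, and it contains all constant maps. Hence it equals $C^n(X)$. Statement~\ref{a:cubes}\,(4), with $F$ the stabilizer of $x$, now gives
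\[
\NRP^{[d]}(X)=\{(x,gx):x\in X,\ g\in G_{d+1}\}.
\]
Therefore the flow has order $d$ if and only if $G_{d+1}=\{e\}$. Apply Theorem~\ref{t:groups}.
\end{proof}

A \emph{$d$-step nilsystem} is an action of $T$ on $L/\Gamma$ through a homomorphism $T\to L$, where $L$ is a nilpotent Lie group of class at most $d$ and $\Gamma$ is a discrete cocompact subgroup. If $T$ is finitely generated and $X$ is metrizable, then a minimal flow has order $d$ exactly when it is an inverse limit of $d$-step nilsystems. This is due to Host, Kra and Maass \cite{HKM} for $T=\Z$, and to Gutman, Manners and Varj\'u \cite{GMV} in general. Combining it with Theorem~\ref{t:flows}, we obtain the following.

\begin{cor}\label{c:nil}
Let $(T,X)$ be a minimal flow of a finitely generated group on a compact metric space. Then $E(X)$ is a nilpotent group of class at most $d$ if and only if $(T,X)$ is an inverse limit of $d$-step nilsystems.
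\end{cor}

\section{Examples and questions}

\begin{example}\label{ex:skew}
For irrational $\alpha$, the map $(x,y)\mapsto(x+\alpha,y+x)$ of the two-dimensional torus is a minimal $2$-step nilsystem that is not equicontinuous. Its enveloping semigroup is a nilpotent CHART group of class exactly $2$. The powers of the map form a dense central subgroup. So the closure of a central subgroup need not be central, and Theorem~\ref{t:groups} cannot be proved by taking closures in an arbitrary central series.
\end{example}

\begin{example}
The density of $\Lambda(G)$ cannot be omitted from Theorem~\ref{t:groups}. Regard $V=(\Z/2\Z)^\om$ as a vector space. Let $\mu$ be a nonzero continuous linear functional on $V$ and let $\nu$ be a discontinuous one. Both kernels have dimension $2^\om$, so there is a linear map $\theta\colon V\to\ker\nu$ with $\theta(\ker\mu)=\ker\nu$. On the compact metrizable space $G=V\times V\times\Z/2\Z$ put
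\[
(k,l,a)(k',l',a')=\bigl(k+k',\ l+l'+\mu(k)\theta(k'),\ a+a'+\mu(k)\nu(l')\bigr).
\]
The operation is associative because $\nu\circ\theta=0$, and $G$ is a right topological group. Its commutator subgroup is $\{0\}\times\ker\nu\times\Z/2\Z$, which is central. Since $\ker\nu$ is dense in $V$, the closure of the commutator subgroup contains an element $(0,l,0)$ with $\nu(l)=1$, and this element is not central. Thus $G$ has class $2$ but is not $2$-step top-nilpotent.
\end{example}

\begin{problem}
Let $G$ be a CHART group with $\bigcap_n\ga_n=\{e\}$. Is it true that $\bigcap_nG_n=\{e\}$? Is this true when $G$ is the enveloping group of a minimal homeomorphism?
\end{problem}

\begin{problem}
Suppose that the enveloping semigroup of a minimal homeomorphism is a solvable group. Must the system be obtained from a point by finitely many isometric extensions?
\end{problem}

\end{document}
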